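\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\imp}{\mathrm{imp}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\cc}{\mathrm{cc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\KL}{KL}

\title{Imputation and Deletion for High-Dimensional Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

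\begin{document}
\maketitle

\begin{abstract}
We consider $s$-sparse linear regression in $p$ dimensions when each covariate is observed independently with probability $\alpha$. The known error bounds for imputation grow with the norm $R$ of the regression vector, and they match the known lower bounds only for part of the range of $R/\sigma$, where $\sigma$ is the noise level. For standard Gaussian design we determine, up to universal constants, the number of samples needed to reach any accuracy $r\le R/50$. There is no restriction on $p,s,\alpha,\sigma$ or $R$, and the noiseless case is included. In particular, once the error is below the noise level, its minimax square is of order
\[
\frac{1}{\alpha n}\max_{1\le k\le s}\Big(s+k\log\frac{ep}{k}\Big)\min\big\{\sigma^2+(1-\alpha)R^2,\ \alpha^{k-s}\sigma^2\big\}.
\]
This rate is attained by a sequence of convex programs, which delete the rows in which a large coefficient is unobserved and impute the rest. The upper bounds extend to well-conditioned sub-Gaussian designs. They use only the covariance of the design, and do not need even that when $\alpha$ is bounded away from zero.
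\end{abstract}

\section{Introduction}

There are two elementary ways to treat a row of data with missing entries: fill it in, or throw it away. In high dimensions the second looks hopeless, since almost every row is incomplete. We show that an optimal procedure for sparse regression is obtained by combining the two.

The responses follow the linear model
\begin{equation}\label{eq:model}
y_i=\ip{x_i}{\beta_0}+\varepsilon_i,\quad i=1,\dots,n,\qquad
\beta_0\in\Theta=\{b\in\R^p:\ \|b\|_0\le s,\ \|b\|_2\le R\},
\end{equation}
with noise level $\sigma\ge0$ and $1\le s\le p$. The covariates are \emph{missing completely at random}, MCAR($\alpha$): each entry is observed with probability $\alpha\in(0,1]$, independently of everything else. We write $O_i\subseteq[p]$ for the observed coordinates of row $i$, and $q=1-\alpha$.

Chandrasekher, El Alaoui and Montanari \cite{CEM} replace the design by its conditional mean $\widehat X$ and run the LASSO. For $\sigma_X^2$-sub-Gaussian rows their main theorem gives
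\begin{equation}\label{eq:cem}
\|\widehat\beta-\beta_0\|_2\lesssim\frac{\sigma_X\sigma+\sigma_X^2\sqrt q\,R}{\lambda_{\min}(\Sigma_{\widehat X})}\sqrt{\frac{s\log p}{n}} .
\end{equation}
For standard Gaussian rows they sharpen the squared error to $(\sigma^2+qR^2)s\log p/(\alpha n)$. These bounds diverge with $R$, and they do not vanish with $\sigma$. What is the best possible error, as a function of all the parameters?

\paragraph{An example: standard Gaussian design.}
Take $x_i\sim{\sf N}(0,I)$, $\alpha=1/2$ and $R\ge2^{s/2}\sigma$. A statistician who knew the support could keep the $2^{-s}n$ rows that are complete on it, and would have squared error $\sigma^22^ss/n$. One might expect an unknown support to multiply this by $\log p$. In fact the minimax squared error is, for large $n$, of order
\[
\frac{\sigma^2\,2^s\,(s+\log p)}{n}.
\]
The reason is that a coefficient which is hard to locate is small, and is therefore cheap to impute. If $k$ coefficients are small, locating them costs $k\log(ep/k)$. But then only the other $s-k$ need to be observed, so $2^k$ times as many rows are usable. The worst case is a maximum over $k$ of this trade-off. Our contributions are the following.

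\medskip
\textbf{A sharper bound by convex programming.} For sub-Gaussian designs we give a polynomial-time estimator with the rate displayed in the abstract. For fixed $\alpha$ and $\sigma_X$ its guarantee contains \eqref{eq:cem}, and it stays bounded as $R\to\infty$.

\medskip
\textbf{The sample complexity in every regime.} We prove matching upper and lower bounds on the sample size needed for accuracy $r$, whether $r$ is above or below the noise level. Above the noise level the optimal estimator may use exhaustive search.

\medskip
\textbf{Unknown covariance.} If $\alpha$ is bounded below, both upper bounds hold without knowledge of the covariance and without structural assumptions on it beyond its conditioning.

\medskip
The paper is laid out as follows.
\begin{itemize}
\item Section~\ref{sec:convex} describes the convex procedure and its guarantee, which is proved in Appendix~\ref{app:convex}.
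\item Section~\ref{sec:complexity} states the sample complexity. The upper bound is proved in Appendix~\ref{app:upper} and the lower bound in Appendix~\ref{app:lower}.
\item Appendix~\ref{app:tech} proves three technical lemmas.
\end{itemize}

\section{Related literature}

Estimators based on a corrected Gram matrix were analyzed by Loh and Wainwright \cite{LW1} and by Rosenbaum and Tsybakov \cite{RT}, and lower bounds first appeared in \cite{LW2}. Wang, Wang, Balakrishnan and Singh \cite{WWBS} obtained squared error $(\sigma^2+R^2)s\log p/(\alpha n)$ for known covariance. They also gave a lower bound which, for large $n$, has the form
\begin{equation}\label{eq:wang}
\min\{\sigma^2+qR^2,\ e^{cqs}\sigma^2\}\,\frac{s\log(p/s)}{\alpha n},
\end{equation}
and they attributed the exponential term to complete cases. Together with \cite{CEM}, this settles the rate when $\sigma^2+qR^2\le e^{cqs}\sigma^2$, $n$ is large and $\log(p/s)\asymp\log p$. Risebrow and Berrett \cite{RB} recently determined the rate for unknown covariance, including its dependence on $\alpha$, under the condition $R\lesssim\sigma$. For a bounded number of missingness patterns in low dimensions, they also weight the imputed rows by their residual variance. Our deletion step is a crude form of such weighting. We know of no earlier work that identifies the rate for all $R/\sigma$.

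For adversarial erasures and dense $\beta_0$, Diakonikolas et al.\ \cite{DDKLP} find the limiting error as $n\to\infty$. It too is the better of a bound that depends on $\|\beta_0\|_2$ and one that does not, and their hard instances also hide a perturbation behind a block of large coefficients. Aksoylar, Atia and Saligrama \cite{AAS} give mutual information bounds for support recovery with missing features. Without missing data, the threshold $s\log(p/s)/\log(1+\mathrm{SNR})$ is known from \cite{WWR,RXZ}, and there is evidence that efficient algorithms cannot reach it at high SNR \cite{GZ}. Our convex step is a localized relative of the Dantzig selector \cite{CT}, and its analysis uses the block decomposition of that paper.

\paragraph{Notation and basic notions.}
We write $\|\cdot\|$ for the Euclidean norm. The vector $b_T$ is $b$ with its entries outside $T$ set to zero, and $\R^T$ is the space of vectors supported on $T$. The zero-filled row is $z_i=(x_i)_{O_i}$. A centered vector $x$ is $\sigma_X^2$-sub-Gaussian if $\E e^{\ip{x}{u}}\le e^{\sigma_X^2\|u\|^2/2}$ for all $u$. Set
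\[
v_*=\sigma^2+qR^2,\qquad d_0=s,\qquad d_k=s+k\log(ep/k)\quad(1\le k\le s).
\]
The sequence $d_k$ increases and $d_k/k$ decreases. For $b\in\Theta$ and $0\le k\le s$, let $A_k(b)$ index the $s-k$ entries of $b$ of largest modulus, with ties broken by index, and let $\tau_k(b)=\|b_{A_k(b)^c}\|$. Thus $\tau_0(b)=0$ and $\tau_s(b)=\|b\|$.

In upper bounds, the constants $c,C$ and those implicit in $\lesssim$ depend only on the quantities $\sigma_X,\alpha_0,\kappa$ in the assumptions below. In the lower bound they are universal. Estimators may depend on $s,\alpha,\sigma,R$ and on these three quantities.

\section{Imputation on selected rows}\label{sec:convex}

We work under the following assumptions.
\begin{itemize}
\item[\bf A1.] The rows $x_i$ are i.i.d., centered and $\sigma_X^2$-sub-Gaussian, with covariance $\Sigma\succeq I$. The $\varepsilon_i$ are i.i.d., centered, $\sigma^2$-sub-Gaussian and independent of the rows.
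\item[\bf A2.] The data are MCAR($\alpha$) and $\beta_0\in\Theta$.
\item[\bf A3.] Either (a) $\Sigma$ is known, or (b) $\alpha\ge\alpha_0$ for a constant $\alpha_0>0$.
\end{itemize}
The condition $\Sigma\succeq I$ fixes the scale. Note that $\Sigma\preceq\sigma_X^2I$.

Given $B\subseteq[p]$, we delete the rows in which some coordinate of $B$ is missing. Let $D_B$ be the diagonal matrix with entries $1$ on $B$ and $\alpha$ elsewhere, and let $w_i=D_B^{-1}z_i$. Define
\begin{equation}\label{eq:g}
g_B(b)=\frac{1}{n\alpha^{|B|}}\sum_{i:\,B\subseteq O_i}(w_iy_i-\Gamma_ib),\qquad
\Gamma_i=\begin{cases}w_i\widehat x_i^\top&\text{in case (a)},\\ w_iw_i^\top-(I-D_B)\diag(w_iw_i^\top)&\text{in case (b)}.\end{cases}
\end{equation}
Here $\widehat x_i=\Sigma_{\cdot,O_i}\Sigma_{O_i,O_i}^{-1}x_{i,O_i}$ is the best linear imputation, which is the conditional mean for Gaussian rows. Case (b) uses the correction of \cite{LW1,RT}. In both cases $\E g_B(b)=\Sigma(\beta_0-b)$. Finally, let $\|g\|_{A,k}=\max_{|J|\le k}\|g_{A\cup J}\|$.

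\paragraph{Algorithm 1.} Start from $\beta^0=0$. For $j=0,1,\dots$, put $\beta=\beta^j$ and $\rho=2^{-j}R$, and perform the following steps.
\begin{enumerate}
\item Let $k$ be the largest index with $\tau_k(\beta)\le2\rho$. Put $A=A_k(\beta)$ and $k^+=\max(k,1)$.
\item If $qs\ge1$ and $\rho^2+v_*<\alpha^{k^+-s}(\rho^2+\sigma^2)$, take $B=\emptyset$. Otherwise take $B=A$.
\item Let $\widetilde\beta$ minimize $\|g_B(b)\|_{A,k}$ subject to $\|b-\beta\|\le\rho$ and $\|(b-\beta)_{A^c}\|_1\le\sqrt{2k}\,\rho$.
\item Let $\beta^{j+1}$ be a point of $\Theta$ nearest to $\widetilde\beta$.
\end{enumerate}
Step 3 is a convex program, and step 4 is hard thresholding followed by rescaling. All iterations use the same data. Since $\|\beta^{j+1}-\beta^j\|\le2\rho$, the iterates converge to a limit $\widehat\beta$.

\begin{theorem}\label{thm:convex}
Assume {\bf A1--A3}. Let $r>0$ and $1\le t\le n/s$, and suppose that
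\begin{equation}\label{eq:convexcond}
n\ge\frac{C}{\alpha r^2}\max_{1\le k\le s}(d_k+t)\min\big\{r^2+v_*,\ \alpha^{k-s}(r^2+\sigma^2)\big\}.
\end{equation}
Then, with probability at least $1-e^{-t}$, we have $\|\beta^j-\beta_0\|\le r$ for all $j\ge\log_2(5R/r)$.
\end{theorem}

To express this as a rate, define
\[
\cV=\max_{1\le k\le s}d_k\min\{v_*,\ \alpha^{k-s}\sigma^2\}.
\]
We take $t=\log(ep)\le d_1$. For $r\le\sigma$, the minimum in \eqref{eq:convexcond} is at most twice the one in $\cV$. This gives the next statement.

\begin{corollary}\label{cor:rate}
Assume {\bf A1--A3} and $\alpha n\ge Cs\log(ep)$. With probability at least $1-1/p$,
\[
\|\widehat\beta-\beta_0\|^2\lesssim(\sigma^2+qR^2)\frac{s\log(ep/s)}{\alpha n}.
\]
If also $\sigma>0$ and $\alpha n\ge C\cV/\sigma^2$, then $\|\widehat\beta-\beta_0\|^2\lesssim\cV/(\alpha n)$ with the same probability.
\end{corollary}

\begin{remark}
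For fixed $\alpha$ and $\sigma_X$, the first bound implies the rate \eqref{eq:cem}. It drops the hypothesis $\log p\lesssim qn$ of \cite{CEM}, and it does not require conditional expectations. For well-conditioned Gaussian rows $\lambda_{\min}(\Sigma_{\widehat X})\asymp\alpha$, so in case (a) it also saves a factor $1/\alpha$ over \eqref{eq:cem}, both in squared error and in sample size. On the other hand, our procedure uses $s$, and we do not track the dependence on $\sigma_X$.
\end{remark}

\begin{remark}\label{rem:regimes}
If $s\ge2$ and $v_*\le\alpha^{-s/2}\sigma^2$, the choice $k=\lfloor s/2\rfloor$ shows that $\cV\asymp v_*s\log(ep/s)$. At the other end, if $v_*\ge\alpha^{1-s}\sigma^2$, then
\[
\cV\asymp\sigma^2\alpha^{1-s}d_{k_*},\qquad k_*=\min\{s,\lfloor1/q\rfloor\}.
\]
Indeed $\alpha^{k_*-1}\ge1/e$, while $d_k\alpha^{k-1}\le d_{k_*}(k/k_*)e^{-q(k-1)}\lesssim d_{k_*}$ for $k>k_*$. In this range the second bound of Corollary~\ref{cor:rate} is free of $R$, so it improves on the first by an unbounded factor.
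\end{remark}

Theorem~\ref{thm:convex} leaves two questions. Is $\cV$ optimal? And what happens when the target accuracy is above the noise level, for instance when $\sigma=0$? The next section answers both.

\section{The sample complexity}\label{sec:complexity}

Fix an accuracy $r>0$, and set
\[
\Lambda(v)=\log\Big(1+\frac{r^2}{v}\Big),\qquad\Psi_k(v)=s+\frac{d_k}{\Lambda(v)},
\]
with $\Lambda(0)=\infty$. One should think of $\Psi_k(v)$ as the number of fully observed rows, at noise variance $v$, needed to estimate $s$ coefficients of which $k$ have unknown locations. There are three strategies, with costs
\[
N_k^{\imp}=\frac{\Psi_k(v_*)}{\alpha},\qquad
N_k^{\cc}=\frac{\Psi_k(\sigma^2)}{\alpha^s},\qquad
N_k^{\mix}=\begin{cases}
\alpha^{-(s-k+1)}\,\Psi_k(\sigma^2+qr^2),&k\ge2,\\[2pt]
\alpha^{-s}\big(1+d_1/\Lambda(\sigma^2+\alpha r^2)\big),&k=1,\\[2pt]
\infty,&k=0.
\end{cases}
\]
The first imputes all rows. The second keeps only the rows that are complete on the support. The third keeps the rows that are complete on the $s-k$ large coefficients. Its special form at $k=1$ matters only as $\alpha\to0$. In that case the rows complete on the $s-1$ large coefficients fix those so accurately that fewer than $s$ complete rows can identify the last one. Define
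\begin{equation}\label{eq:N}
N_k(r)=\min\{N_k^{\imp},N_k^{\mix},N_k^{\cc}\},\qquad N(r)=\max_{0\le k\le s}N_k(r).
\end{equation}
The upper bound needs one more assumption, which Gaussian rows satisfy with $\kappa=1$.
\begin{itemize}
\item[\bf A4.] For every unit vector $u$, the variable $\ip{x_i}{u}$ has a density bounded by $\kappa$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $1\le s\le p$, $0<\alpha\le1$, $\sigma\ge0$ and $R,r>0$ be arbitrary.
\begin{enumerate}
\item[(i)] Assume {\bf A1--A4}. If $n\ge CN(r)$, there is an estimator that is within distance $r$ of $\beta_0$ with probability at least $0.9$, for every $\beta_0\in\Theta$.
\item[(ii)] Let $x_i\sim{\sf N}(0,I)$, $\varepsilon_i\sim{\sf N}(0,\sigma^2)$ and $r\le R/50$. If $n\le cN(r)$, there is no such estimator.
\end{enumerate}
\end{theorem}

Thus, in the standard Gaussian model, the least sample size $n^*(r)$ for which such an estimator exists satisfies
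\[
n^*(r)\asymp N(r)\qquad\text{for all }r\le R/50,
\]
with universal constants. For $\alpha=1$ this reads $s+s\log(ep/s)/\log(1+r^2/\sigma^2)$. For $\sigma=0$ and small $r$ it reads $s\alpha^{-s}$.

Since $\Lambda(v)\le r^2/v$, we always have $N(r)\ge\cV/(\alpha r^2)$. Combining this with Theorem~\ref{thm:convex} at $t=3$ gives the rate announced in the abstract.

\begin{corollary}
In the standard Gaussian model, $n^*(r)\asymp\cV/(\alpha r^2)$ for all $r\le\min\{\sigma,R/50\}$, and Algorithm 1 attains this order.
\end{corollary}

\begin{remark}\label{rem:efficient}
Algorithm 1 is also optimal for all $r\le R/50$ and all $\sigma\ge0$ if $q$ is bounded below and $s\ge\log p$. To see this, let $r>\sigma$ and $t=3$. The $k$th term of \eqref{eq:convexcond} is then of order $\min\{d_kR^2/(\alpha r^2),\,d_k\alpha^{k-1-s}\}$. Since $d_k\alpha^{k-1}\lesssim s$, this is $\lesssim N_k(r)$ for $k\ge2$, and $\lesssim N_0(r)$ for $k=1$. The constants here depend on the lower bound for $q$.
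\end{remark}

\begin{remark}
The constant $c$ in \eqref{eq:wang} cannot be taken equal to one, as it is in the version quoted in \cite[Theorem 2]{CEM}. Take $q=s^{-1/2}$, $p=s^2$ and $R$ large. Remark~\ref{rem:regimes} gives $\cV\asymp\sigma^2e^{qs}s$, which is smaller by a factor $\log s$. The comparison also holds in expectation: integrating the tail bound of Theorem~\ref{thm:convex} gives $\limsup_{n\to\infty}n\,\E\|\widehat\beta-\beta_0\|^2\lesssim\cV/\alpha$.
\end{remark}

\section{Conclusion}

For sparse regression with MCAR covariates, the combination of imputation and deletion has the following properties.
\begin{enumerate}
\item \textbf{Optimal in all parameters.} Its sample complexity matches the lower bound for standard Gaussian design up to universal constants.
\item \textbf{Tractable below the noise level.} There, and in the range of Remark~\ref{rem:efficient}, logarithmically many convex programs suffice.
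\item \textbf{Free of the covariance} when $\alpha$ is bounded below.
\end{enumerate}
We have not determined the sample complexity for unknown covariance as $\alpha\to0$, where \cite{RB} shows that an additional factor $1/\alpha$ appears. Nor have we addressed adaptation to $s,\sigma,R$, or missingness that depends on the data. A polynomial-time version of Theorem~\ref{thm:main}(i) in all regimes would have to overcome the gap that is already present at $\alpha=1$ \cite{GZ}.

\appendix

\section{Proofs for imputation on selected rows}\label{app:convex}

We show that each iteration halves the error. The set $A$ depends on the data, but it differs from $S=A_0(\beta_0)$ in only $O(k)$ places. A union bound over its possible values therefore costs only $e^{O(d_k)}$.

\begin{lemma}\label{lem:geom}
Let $\beta,b\in\Theta$ with $\|b-\beta\|\le\rho$, and let $k,A$ be given by step 1 of Algorithm 1. Then
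\[
|A_0(\beta)\setminus A_0(b)|=|A_0(b)\setminus A_0(\beta)|\le k,\qquad\tau_k(b)\le\|b_{A^c}\|\le3\rho .
\]
If $k=1$, then $A\subseteq A_0(b)$.
\end{lemma}

\begin{proof}
If $k+1$ elements of $A_0(\beta)$ lay outside $A_0(b)$, we would have $\|b-\beta\|\ge\tau_{k+1}(\beta)>2\rho$. The second claim follows from $\|\beta_{A^c}\|\le2\rho$ and $|A|=s-k$. If $k=1$, each $l\in A$ has $2\beta_l^2\ge\tau_2(\beta)^2>4\rho^2$, so $b_l\ne0$.
\end{proof}

Let $\widehat\Gamma_B$ be the matrix with $g_B(b)=g_B(\beta_0)-\widehat\Gamma_B(b-\beta_0)$. Define
\[
\cU_k=\{h:\|h\|\le1,\ |\supp h\setminus S|\le2k\},\qquad
\mathcal B_k=\{\emptyset\}\cup\{B:|B|=s-k,\ |B\setminus S|\le k\}.
\]
The following lemma is proved in Appendix~\ref{app:conc}.

\begin{lemma}\label{lem:conc}
Let $1\le t\le n/s$. With probability at least $1-e^{-t}$, the following hold for all $0\le k\le s$, $B\in\mathcal B_k$ and $h,h'\in\cU_k$. Put $m=n\alpha^{|B|+1}$; if $h\in\R^B$, one may instead put $m=n\alpha^{|B|}$. Provided $m\ge d_k+t$,
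\begin{align}
|\ip{h}{(\widehat\Gamma_B-\Sigma)h'}|&\le C\sqrt{(d_k+t)/m},\label{eq:c1}\\
|\ip{h}{g_B(\beta_0)}|&\le C\big(\sigma+\|(\beta_0)_{B^c}\|\big)\sqrt{(d_k+t)/m},\label{eq:c2}\\
|\ip{h}{g_B(\beta_0)}|&\le C\sqrt{v_*(d_k+t)/m}\qquad\text{if $B=\emptyset$ and $qs\ge1$}.\label{eq:c3}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:step}
There is a constant $C_1$ for which the following holds on the event of Lemma~\ref{lem:conc}. Let $\beta\in\Theta$ satisfy $\|\beta-\beta_0\|\le\rho$, and suppose that the index $k$ of step 1 satisfies
\begin{equation}\label{eq:stepcond}
n\ge\frac{C_1(d_k+t)}{\alpha\rho^2}\min\big\{\rho^2+v_*,\ \alpha^{k^+-s}(\rho^2+\sigma^2)\big\}.
\end{equation}
Then steps 2--4 produce a point within distance $\rho/2$ of $\beta_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:geom}, $B\in\mathcal B_k$, $\|(\beta_0)_{A^c}\|\le3\rho$, and $\beta_0-\beta$ has at most $2k$ nonzero entries outside $A$. In particular $\beta_0$ is feasible in step 3. Hence $h=\widetilde\beta-\beta_0$ satisfies
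\[
\|h\|\le2\rho,\qquad\|h_{A^c}\|_1\le2\sqrt{2k}\,\rho,\qquad\|\widehat\Gamma_Bh\|_{A,k}\le2\nu,\quad\text{where }\nu=\|g_B(\beta_0)\|_{A,k}.
\]
Sort the entries of $h$ outside $A$ by decreasing modulus, cut them into blocks of size $k$, and attach $A$ to the first block. This writes $h=\sum_lh^{(l)}$ with
\[
\sum_l\|h^{(l)}\|\le\|h\|+\|h_{A^c}\|_1/\sqrt k\le5\rho.
\]
If $k=0$, there is a single block, supported on $A=S$.

Let $\Delta$ be the supremum of the left side of \eqref{eq:c1} over unit vectors $h,h'$ with at most $k$ nonzero entries outside $A$. All such vectors lie in $\cU_k$. Then
\[
\|h\|^2\le\ip{h}{\Sigma h}\le\ip{h}{\widehat\Gamma_Bh}+25\rho^2\Delta\le10\rho\nu+25\rho^2\Delta .
\]

If $B=\emptyset$, the first entry of the minimum in \eqref{eq:stepcond} is the smaller one. We apply \eqref{eq:c1} and \eqref{eq:c3} with $m=n\alpha$. If $B=A$, the second entry is at most $e$ times the minimum, because $\alpha^{s-1}\ge1/e$ when $qs<1$. We apply \eqref{eq:c1} and \eqref{eq:c2} with $m=n\alpha^{s-k^++1}$, which is allowed for $k=0$ because the vectors are then supported on $B$.

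In both cases $\nu/\rho$ and $\Delta$ are at most $C/\sqrt{C_1}$. So $\|h\|\le\rho/4$ for large $C_1$, and projecting onto $\Theta$ at most doubles the error.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Condition \eqref{eq:convexcond} implies \eqref{eq:stepcond} for all $\rho\ge r/5$ and all $k$; for $k=0$ use the term $k=1$. Let $j_0$ be the first $j\ge0$ with $2^{-j}R\le r/5$. By Lemma~\ref{lem:step} and induction, $\|\beta^{j_0}-\beta_0\|\le2^{-j_0}R$. The later iterations move by at most $4\cdot2^{-j_0}R$ in total.
\end{proof}

\section{Proof of the upper bound in Theorem~\ref{thm:main}}\label{app:upper}

We keep the halving scheme. When the current error $\rho$ is far above the effective noise, a single row carries many bits of information. We then replace the convex step by a search for a vector that fits many rows closely.

\subsection{A counting test}

Let $L=3\sigma_X$. For $b\in\Theta$ and $0\le l\le s$, put $\delta_l(b)^2=\sigma^2+q\tau_l(b)^2$ and $m_l=n\alpha^{s-l}$. Say that row $i$ \emph{confirms $b$ at level $l$} if $A_l(b)\subseteq O_i$ and
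\[
\|b_{O_i^c}\|\le L\delta_l(b),\qquad|y_i-\ip{z_i}{b}|\le L\delta_l(b),\qquad\|(z_i)_{A_0(b)}\|\le L\sqrt s .
\]
Say that $b$ \emph{passes test $l$} if at least $m_l/3$ rows confirm it at level $l$.

Take $b=\beta_0$ and condition on $A_l(\beta_0)\subseteq O_i$. By Chebyshev's inequality, each of the three displayed conditions fails with probability at most $1/9$. Chernoff's bound then gives
\begin{equation}\label{eq:pass}
\Pr\{\beta_0\text{ fails test }l\}\le e^{-m_l/12}.
\end{equation}
Distant vectors are excluded by the next lemma, which is proved in Appendix~\ref{app:excl}.

\begin{lemma}\label{lem:excl}
There is a constant $c_0\in(0,1/4)$ with the following property. Fix $0<\delta\le c_0\rho$, sets $A'\subseteq T$ with $|T|=s$ and $|A'|=s-l$, and a compact set $W\subseteq\R^T$ at distance at least $\rho/2$ from $\beta_0$. Let $W^\delta$ be the $\delta$-neighborhood of $W$ in $\R^T$, and let $\mathbb B_\delta$ be the ball of radius $\delta$ in $\R^T$. The probability that some $b\in W\cap\Theta$ with $A_0(b)=T$, $A_l(b)=A'$ and $\delta_l(b)\le\delta$ passes test $l$ is at most
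\[
2\,\frac{\vol(W^\delta)}{\vol(\mathbb B_\delta)}\Big(\frac\delta\rho\Big)^{m_l/12}.
\]
\end{lemma}

\subsection{The estimator}

Let $n\ge2C_0N(r)$, where $C_0$ is large in terms of $c_0$ and $C_1$. We work on the event of Lemma~\ref{lem:conc} with $t=5$. Start from $\beta=0$ and run through the scales $\rho=2^{-j}R>r$. We maintain $\beta\in\Theta$ with $\|\beta-\beta_0\|\le\rho$, so the final iterate has error at most $r$.

At scale $\rho$, compute $k$ and $A$ as in step 1 of Algorithm 1. Call a strategy \emph{available} if $n$ is at least $C_0$ times its cost at index $k$ and accuracy $\rho$. The costs are nonincreasing in the accuracy, so some strategy is available. We choose $\imp$ if it is available, otherwise $\cc$ if it is available, and otherwise $\mix$. The choice depends only on $(k,\rho)$.

For each $k$, the strategy $\mix$ is chosen at no more than $3d_k$ scales. Indeed, suppose $\rho\ge e^{d_k}r$, and write $x=r^2/v$. By concavity, $\log(1+\rho^2/v)\ge2d_k\min(1,x)$. So $\Psi_k(v)$ at accuracy $\rho$ is at most $s+\frac12\max(1,1/x)$, which is at most twice $\Psi_0(v)$ at accuracy $r$. Since $n\ge2C_0N_0(r)$, one of $\imp$ and $\cc$ is then available.

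From now on $\Lambda$ and $\Psi_k$ are evaluated at accuracy $\rho$. To the chosen strategy we attach the variance $v$ appearing in its cost, a level $l$ and a tolerance $\delta$:
\[
\begin{array}{l|ccc}
&v&l&\delta\\\hline
\imp&v_*&s&\sqrt{v_*}\\
\cc&\sigma^2&0&\sigma\\
\mix,\ k\ge2&\sigma^2+q\rho^2&k&\sqrt{\sigma^2+9q\rho^2}\\
\mix,\ k=1&\sigma^2+\alpha\rho^2&0&\sigma+\alpha^{1/4}\rho
\end{array}
\]

If $\delta>c_0\rho$, we perform steps 2--4 of Algorithm 1. In this case $v\gtrsim\rho^2$ in every line of the table, so $1/\Lambda(v)\ge v/\rho^2\gtrsim1+v/\rho^2$. Availability therefore implies \eqref{eq:stepcond}, and the error is halved by Lemma~\ref{lem:step}.

If $\delta\le c_0\rho$, we perform a \emph{search}. The next iterate is any $b\in\Theta$ with $\|b-\beta\|\le\rho$ that passes test $l$. In the last line of the table we also require
\begin{equation}\label{eq:tube}
\|(g_A(b))_A\|\le\delta .
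\end{equation}
If there is no such $b$, we keep $\beta$. It remains to show that, with high probability, $\beta_0$ is admissible in every search and no vector at distance more than $\rho/2$ from $\beta_0$ is.

\subsection{Analysis of the search}

\paragraph{Step 1: $\beta_0$ is admissible.}
Availability gives $m_l\ge C_0\Psi_k(v)\ge C_0s$ in the first three lines of the table, and $m_0\ge C_0(1+d_1/\Lambda(v))$ in the last. By \eqref{eq:pass}, $\beta_0$ passes every test that can be used, except with probability $se^{-C_0s/12}+e^{-C_0/12}$.

In the last line $\Lambda(v)\le\log(1+1/\alpha)\le\alpha^{-1/2}$, and hence $n\alpha^{s-1}\ge C_0d_1/\sqrt\alpha$. Apply \eqref{eq:c2} with $h\in\R^A$ and $m=n\alpha^{s-1}$. It gives $\|(g_A(\beta_0))_A\|\le C(\sigma+3\rho)\alpha^{1/4}/\sqrt{C_0}\le\delta$, so $\beta_0$ satisfies \eqref{eq:tube}.

\paragraph{Step 2: counting the competitors.}
Let $b$ be admissible. Then $\|b-\beta_0\|\le2\rho$. By Lemma~\ref{lem:geom}, $\delta_l(b)\le\delta$ and $|A_0(b)\setminus S|\le2k$. Suppose first that $\delta>0$, and put $\ell=\log(\rho/\delta)\ge1$.

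In the first three lines there are at most $2^s(ep/k)^{4k}\le e^{4d_k}$ possible pairs $(T,A')=(A_0(b),A_l(b))$, with $(ep/k)^k$ read as $1$ for $k=0$. For each pair we take
\[
W=\{b\in\R^T:\ \rho/2\le\|b-\beta_0\|\le2\rho\}.
\]
The volume ratio in Lemma~\ref{lem:excl} is at most $(3\rho/\delta)^s$. So the probability that a distant vector is admissible at $(k,\rho)$ is at most
\begin{equation}\label{eq:fail1}
\exp(Cd_k+s\ell-m_l\ell/12).
\end{equation}

In the last line, Lemma~\ref{lem:geom} gives $A\subset S$ and $T=A\cup\{j\}$ for some $j$. There are at most $sp\le e^{d_1}$ such pairs $(A,j)$. Both $b$ and $\beta_0$ satisfy \eqref{eq:tube}, so \eqref{eq:c1} yields
\[
\|(\Sigma(b-\beta_0))_A\|\le2\delta+C\rho\,\alpha^{1/4}/\sqrt{C_0}\le3\delta .
\]
We add this deterministic constraint to the definition of $W$. On $W^\delta$, the coordinate $b_j$ lies in an interval of length $6\rho$. Given $b_j$, the vector $b_A$ lies in a ball of radius $C\delta$, because $\Sigma_{A,A}\succeq I$. The volume ratio is therefore at most $C^s\rho/\delta$, and the probability is at most
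\begin{equation}\label{eq:fail2}
\exp(Cd_1+\ell-m_0\ell/12).
\end{equation}

\paragraph{Step 3: summing over scales.}
In every line $v/\rho^2\ge(\delta/3\rho)^4$, so $\Lambda(v)\lesssim\ell$. Availability then gives $m_l\ell\gtrsim C_0(s\ell+d_k)$ in \eqref{eq:fail1}, and $m_0\ell\gtrsim C_0(\ell+d_1)$ in \eqref{eq:fail2}. For large $C_0$, both bounds are at most $e^{-10d_k}\delta/\rho$. The case $\delta=0$ arises only in the first three lines. There the probability is zero, as one sees by letting the tolerance tend to zero in \eqref{eq:fail1}.

For $\imp$ and $\cc$ the tolerance does not depend on $\rho$, so in each case the sum of $\delta/\rho$ over the dyadic scales is at most $2c_0\le1$. For $\mix$ there are at most $3d_k$ scales. The total is at most $\sum_{k=0}^s(2+3d_k)e^{-10d_k}<0.01$. Adding $e^{-5}$ and the probability from Step 1, the estimator fails with probability less than $0.1$. \qed

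\section{Proof of the lower bound in Theorem~\ref{thm:main}}\label{app:lower}

We place large coefficients on $s-k$ coordinates, so that missing any of them is costly, and hide a perturbation $\theta$ behind them. A direct use of Fano's inequality fails for small $\sigma$, since one complete row may carry unbounded information. We therefore add a small continuous perturbation $\xi$, which prevents a few such rows from revealing $\theta$.

\subsection{The prior}

We first choose $k$. Start from an index maximizing $N_k(r)$.
\begin{itemize}
\item If $s\ge4$ and $k>s/2$, replace $k$ by $\lfloor s/2\rfloor$.
\item Next, if $s\ge2$ and $k\log(ep/k)\le2s$, replace $k$ by $0$.
\item If $s=1$, take $k=1$; here $N_1\ge N_0$.
\end{itemize}
Each of the two replacements reduces $d_k$, and hence $N_k$, by a factor of at most $3$. It thus suffices to rule out $n\le\gamma N_k(r)$ for a small universal constant $\gamma$.

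Let $a=s-k$, $A=\{1,\dots,a\}$ and $\bar a=\lfloor a/2\rfloor$, and note that $\bar a\ge\lfloor s/4\rfloor$. For $l\le\bar a$ let $f_l=(e_{2l-1}-e_{2l})/\sqrt2$. Put $\mu=R/(2\sqrt a)$, or $\mu=0$ if $a=0$. We draw
\[
\beta_0=\mu\one_A+u,\qquad u=\theta+\xi,\qquad
\theta=\frac{8r}{\sqrt J}\sum_{l=1}^J\theta_l,\qquad
\xi=\frac{\eta}{\sqrt{\bar a}}\sum_{l=1}^{\bar a}U_lf_l .
\]
All the $\theta_l$ and $U_l$ are independent, the $U_l$ are uniform on $[-1,1]$, and $\xi=0$ if $\bar a=0$. The remaining choices depend on $k$.
\begin{itemize}
\item If $k=0$, take $J=\bar a$, $\theta_l$ uniform on $\{\pm f_l\}$, and $\eta=\min\{r,\sqrt\alpha R\}$. Put $M=1$.
\item If $k\ge1$, take $J=k$ and $\eta=\sqrt\alpha\,r$. Choose $k$ disjoint blocks of size $M=\lfloor(p-a)/k\rfloor$ outside $A$, and let $\theta_l$ be uniform on the vectors $\pm e_j$ with $j$ in block $l$.
\end{itemize}
Then $\|\xi\|\le\eta\le r$ and $7r\le\|u\|\le9r$. Since $r\le R/50$, we have $\beta_0\in\Theta$ and $|u_j|\le\mu/2$ for $j\in A$.

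Let $P_0=\sup_b\Pr\{\|\theta-b\|\le2r\}$. Two values of $\theta$ within distance $4r$ differ in at most $J/8$ of the $\theta_l$. Hence $P_0\le2^{0.55J}(2M)^{-7J/8}\le(2M)^{-0.3J}$. By symmetry, also $P_0\le1/2$.

We claim that $J\log(2M)\gtrsim d_k$. This is clear if $k=0$ or $s=1$. Otherwise $p\ge k\log(ep/k)>2s$, so $M\ge p/(4k)$, and the claim follows. Therefore
\begin{equation}\label{eq:P0}
\log(1/P_0)\ge\max\{\log2,\ cd_k\}.
\end{equation}

\subsection{The information in one row}

Given $(\beta_0,O_i,z_i)$, the response has law $P_i={\sf N}(\ip{z_i}{\beta_0},\ \sigma^2+\|(\beta_0)_{O_i^c}\|^2)$. We compare it with the law
\[
Q_i={\sf N}\big(\ip{z_i}{\mu\one_A},\ \sigma^2+\mu^2|A\setminus O_i|+64r^2\big),
\]
which does not involve $u$. Row $i$ has \emph{type 1} if $A\not\subseteq O_i$, \emph{type 3} if $A\cup\supp\theta\subseteq O_i$, and \emph{type 2} otherwise. Type 2 does not occur when $k=0$. Let $D_j=\E[\one\{\text{type }j\}\KL(P_i\|Q_i)]$. Write $v_1=\sigma^2+\alpha r^2$, and $v_k=\sigma^2+qr^2$ for $k\ge2$. The next lemma is proved in Appendix~\ref{app:kl}.

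\begin{lemma}\label{lem:kl}
We have $D_1\lesssim\alpha\Lambda(v_*)$ and $D_3\lesssim\alpha^s\Lambda(\sigma^2)$. Moreover, $D_2\lesssim\alpha^{s-k+1}\Lambda(v_k)$ for $k\ge2$, and $D_2\lesssim\alpha^s\min\{1,\Lambda(v_1)\}$ for $k=1$.
\end{lemma}

\subsection{The exceptional rows}

Attach a pair $(m,v)$ to each strategy: $(n\alpha,v_*)$ to $\imp$, $(n\alpha^s,\sigma^2)$ to $\cc$, and $(n\alpha^{s-k+1},v_k)$ to $\mix$ when $k\ge2$. By hypothesis $m\le\gamma\Psi_k(v)$. Call the strategy \emph{weak} if $m\Lambda(v)\le4\gamma d_k$. If it is not weak, then $m\le\gamma s+m/4$ and $\Lambda(v)>3d_k/s\ge3$. In that case
\begin{equation}\label{eq:rare}
m\le2\gamma s\qquad\text{and}\qquad r^2>19v.
\end{equation}
For $k=1$ the hypothesis also gives
\begin{equation}\label{eq:k1}
n\alpha^s\le2\gamma\qquad\text{or}\qquad n\alpha^s\Lambda(v_1)\le2\gamma d_1 .
\end{equation}
Define a set $G$ of exceptional rows according to the first case that applies.
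\begin{enumerate}
\item If $\imp$ is not weak, $G$ consists of all rows.
\item If $k\ge2$ and $\mix$ is not weak, $G$ consists of the rows of types 2 and 3.
\item If $\cc$ is not weak, $G$ consists of the rows of type 3.
\item Otherwise $G=\emptyset$.
\end{enumerate}
By \eqref{eq:rare}, we have $\alpha\ge1/2$ in cases 1 and 2, and $\sigma\le r$ in cases 1--3. In all cases, Lemma~\ref{lem:kl} and \eqref{eq:rare}--\eqref{eq:k1} give
\begin{equation}\label{eq:G}
\E|G|\le4\gamma s,\qquad\E\sum_{i\notin G}\KL(P_i\|Q_i)\lesssim\gamma d_k .
\end{equation}
Put $G'=G$ if $|G|\le20\,\E|G|$, and $G'=\emptyset$ otherwise. Then $\Pr\{G'\ne G\}\le0.05$, and $|G'|\le\lfloor s/4\rfloor\le\bar a$ for small $\gamma$. Write $O=(O_i)_{i\le n}$, and let $H$ denote Shannon entropy.

\begin{lemma}\label{lem:cost}
$H(G'\mid O)+\E|G'|\log(r/\eta)\lesssim\gamma d_k$.
\end{lemma}

\begin{proof}
In cases 1 and 2, $G$ is a function of $O$ and $r/\eta\le\sqrt2$. Case 4 is trivial, so consider case 3.

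If $k=0$, then $G$ is again a function of $O$. Since $s\ge2$, $\sigma\le r\le R$ and $\imp$ is weak,
\[
n\alpha^s\log(r/\eta)\le n\alpha^s\frac{r^2}{\alpha R^2}\le\frac{n\alpha r^2}{R^2}\lesssim n\alpha\Lambda(v_*)\lesssim\gamma d_0 .
\]

Let $k\ge1$. A row with $A\subseteq O_i$ belongs to $G$ with probability $\alpha^k$, and the other rows never do. So each of the two terms in the lemma is at most $n\alpha^s\log(e/\alpha^k)$.

If $k\ge2$, use $x\log(e/x)\le2\sqrt x$ with $x=\alpha^k$ to bound this by $2n\alpha^{s-k+1}$. That is $\lesssim\gamma d_k$, because $\mix$ is weak and $\Lambda(v_k)\ge\log(3/2)$.

Finally let $k=1$. If $n\alpha^s\le2\gamma$, then $20\,\E|G|<1$, so $G'$ is always empty and both terms vanish. Otherwise the second alternative in \eqref{eq:k1} holds. Since $\cc$ is not weak, we get $\Lambda(\sigma^2)>2\Lambda(v_1)$, which forces $\sigma^2<\alpha r^2$. Thus $\Lambda(v_1)\ge\log(1+1/(2\alpha))\gtrsim\log(e/\alpha)$, and \eqref{eq:k1} completes the proof.
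\end{proof}

\subsection{Conclusion of the proof}

Modify the experiment by replacing $y_i$, for $i\in G\setminus G'$, with an independent draw from $Q_i$. This changes the data with probability at most $0.05$. Also give the statistician the side information
\[
\cS=\big((O_i,z_i)_{i\le n},\ G',\ (x_i)_{i\in G'}\big).
\]
By the chain rule for mutual information,
\[
I(\theta;\cS,y)=I(\theta;\cS)+I(\theta;y_{G'}\mid\cS)+I(\theta;y_{[n]\setminus G'}\mid\cS,y_{G'}).
\]

\emph{The first term.} The set $G'$ is a function of $(\theta,O)$, and $\theta$, $O$ and the design are independent. So this term is at most $H(G'\mid O)$.

\emph{The third term.} Given $(\theta,\xi,\cS,y_{G'})$, the remaining responses are independent. Their laws are $P_i$ for $i\notin G$ and $Q_i$ for $i\in G\setminus G'$. Comparing with the product of the $Q_i$ bounds this term by the sum in \eqref{eq:G}.

\emph{The second term.} Condition on $(O,G')$, with $m=|G'|\ge1$, and let $Y=(\ip{x_i}{u}+\varepsilon_i)_{i\in G'}$. Given $\cS$, observing $y_{G'}$ is the same as observing $Y$. Each coordinate of $Y$ has second moment at most $82r^2$, so its differential entropy satisfies $h(Y\mid\cS)\le m\log(Cr)$.

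Given $(\theta,\cS)$, the $U_l$ are still independent and uniform. Conditioning further on the noise and on $(U_l)_{l>m}$ gives
\[
h(Y\mid\theta,\cS)\ge m\log(2\eta/\sqrt{\bar a})+\E\log|\det F|,\qquad F=(\ip{x_i}{f_l})_{i\in G',\,l\le m}.
\]
The matrix $F$ is standard Gaussian, so $(\det F)^2$ is distributed as a product of independent variables $\chi^2_1,\dots,\chi^2_m$. Hence $\E\log|\det F|\ge\frac m2\log m-Cm$. Using $m\log(\bar a/m)\le2\sqrt{m\bar a}$, Jensen's inequality and \eqref{eq:G}, we obtain
\[
I(\theta;y_{G'}\mid\cS)\le\E|G'|\log(r/\eta)+C\sqrt\gamma\,s .
\]

Together with Lemma~\ref{lem:cost}, these three bounds give $I(\theta;\cS,y)\le C\sqrt\gamma\,d_k$.

Now suppose that an estimator has error at most $r$ with probability $0.9$ for every $\beta_0\in\Theta$. In the modified experiment it locates $\theta$ to within $2r$ with probability at least $0.85$. Fano's inequality and \eqref{eq:P0} give
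\[
I(\theta;\cS,y)\ge0.85\log(1/P_0)-0.43\ge0.2\log(1/P_0)\ge0.2\,c\,d_k ,
\]
where $0.43$ bounds the binary entropy of $0.15$. For small $\gamma$ this is a contradiction. \qed

\section{Proofs of technical lemmas}\label{app:tech}

\subsection{Proof of Lemma~\ref{lem:conc}}\label{app:conc}

We use Bernstein's inequality \cite[Theorem 2.10]{BLM} in the following form. If $\chi_1,\dots,\chi_n$ are i.i.d.\ and $\E|\chi_1|^j\le j!\,VK^{j-2}$ for all $j\ge2$, then
\[
\Big|\sum_i(\chi_i-\E\chi_i)\Big|\le C(\sqrt{nVu}+Ku)\quad\text{with probability at least }1-2e^{-u}.
\]

For each $k$, the set $\cU_k$ is a union of at most $(ep/k)^{2k}$ balls of dimension at most $3s$, and $|\mathcal B_k|\le1+(ep/k)^{3k}$. Take $1/4$-nets of these balls and of the unit balls of the spaces $\R^B$. Passing from the nets to the balls loses a factor of at most $2$, and there are at most $e^{Cd_k}$ triples $(B,h,h')$ to consider. It therefore suffices to prove each bound for a fixed triple with failure probability $Ce^{-u}$, where $u=C'(d_k+t)$ and $C'$ is large. We may also exclude one further event of probability $e^{-t}/2$.

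\emph{Conditional moments.} Drop the index $i$ and condition on a mask $O\supseteq B$. The variable $\ip{w}{h}$ has sub-Gaussian norm $\lesssim\lambda$, where $\lambda=\|(D_B^{-1}h)_O\|$. Put
\[
\omega^2=\sigma^2+\|(\beta_0)_{O^c}\|^2+q^2\|(\beta_0)_{B^c}\|^2 .
\]

In case (a), $\ip{\widehat x}{h'}=\ip{x}{\Pi h'}$, where $\Pi$ is the projection onto $\R^O$ that is orthogonal for the inner product defined by $\Sigma$. Thus $\|\Pi h'\|\le\sigma_X$ and $\|\beta_0-\Pi\beta_0\|\le\sigma_X\|(\beta_0)_{O^c}\|$. We have
\[
\ip{h}{wy-\Gamma\beta_0}=\ip{w}{h}\zeta,\qquad\zeta=y-\ip{\widehat x}{\beta_0},
\]
and $\zeta$ has sub-Gaussian norm $\lesssim\omega$.

In case (b),
\begin{equation}\label{eq:caseb}
\ip{h}{wy-\Gamma\beta_0}=\ip{w}{h}\zeta+q\sum_{l\notin B}h_l\beta_{0,l}w_l^2,\qquad\zeta=y-\ip{w}{\beta_0}.
\end{equation}
Here $\zeta=\varepsilon+\ip{x}{(\beta_0)_{O^c}-(q/\alpha)(\beta_0)_{O\setminus B}}$ again has sub-Gaussian norm $\lesssim\omega$. By Cauchy--Schwarz, the last sum in \eqref{eq:caseb}, including its factor $q$, has sub-exponential norm $\lesssim\lambda q\|(\beta_0)_{B^c}\|$.

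In both cases, then, $\ip{h}{wy-\Gamma\beta_0}$ has sub-exponential norm $\lesssim\lambda\omega$. In the same way $\ip{h}{\Gamma h'}$ has sub-exponential norm $\lesssim\lambda$. Given only $B\subseteq O$, their means are $0$ and $\ip{h}{\Sigma h'}$. In case (a) this uses that $x-\widehat x$ is uncorrelated with $x_O$.

\emph{Proof of \eqref{eq:c1} and \eqref{eq:c2}.} We have $\lambda\le1/\alpha$ and $\E[\lambda^2\mid B\subseteq O]\le1/\alpha$. So
\[
\E[\one\{B\subseteq O\}\lambda^j]\le\alpha^{|B|-1}\alpha^{-(j-2)}\qquad(j\ge2).
\]
If $h\in\R^B$, then $\lambda\le1$ and the right side can be replaced by $\alpha^{|B|}$. Also $\omega\lesssim\sigma+\|(\beta_0)_{B^c}\|$. Apply Bernstein's inequality and divide by $n\alpha^{|B|}$. This gives the two bounds with $\sqrt{u/m}+u/m$ in place of the square root, and $u/m\lesssim\sqrt{u/m}$ because $m\ge d_k+t$.

\emph{Proof of \eqref{eq:c3}.} For $\alpha<1/2$ it follows from \eqref{eq:c2}, so let $\alpha\ge1/2$. Then $\lambda\le2$ and $\E\omega^2\le2v_*$. Since $qs\ge1$, also $\omega^2\le2sv_*$. The last term of \eqref{eq:caseb} has sub-exponential norm $\lesssim qR\le\sqrt{v_*}$, so Bernstein's inequality controls its centered sum. It remains to bound the centered sum of $\chi_i=\ip{w_i}{h}\zeta_i$ by $C\sqrt{nv_*u}$.

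Call row $i$ \emph{heavy} if $\omega_i^2>nv_*/u$. For the variables $\chi_i\one\{i\text{ not heavy}\}$, Bernstein's inequality with $V\asymp v_*$ and $K\asymp\sqrt{nv_*/u}$ gives the required bound. The heavy part has expectation at most $Cn\,\E[\omega\one\{\text{heavy}\}]\lesssim\sqrt{nv_*u}$ in modulus. Moreover,
\[
\Big|\sum_{i\text{ heavy}}\chi_i\Big|^2\le\Big(\sum_{i=1}^n\zeta_i^2\Big)\Big(\sum_{i\text{ heavy}}\ip{w_i}{h}^2\Big).
\]
A row is heavy with probability at most $2u/n$. By Bernstein's inequality, the second factor is therefore $\lesssim u$ with probability at least $1-2e^{-u}$. The first factor does not depend on $h$ or $k$. Bernstein's inequality with $V\asymp sv_*^2$ and $K\asymp sv_*$ bounds it by $C(nv_*+sv_*t)\lesssim nv_*$, outside a single event of probability $e^{-t}/2$. \qed

\subsection{Proof of Lemma~\ref{lem:excl}}\label{app:excl}

Say that row $i$ \emph{nearly confirms} $b'\in\R^T$ if
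\[
A'\subseteq O_i,\qquad\|b'_{O_i^c}\|\le(L+1)\delta,\qquad|y_i-\ip{z_i}{b'}|\le3L\delta .
\]
Let $Z$ be the volume of the set of $b'\in W^\delta$ that are nearly confirmed by at least $m_l/6$ rows.

Suppose that a vector $b$ as in the statement passes the test, and let $\xi$ be uniform on $\mathbb B_\delta$. A row that confirms $b$ has $\E_\xi\ip{z_i}{\xi}^2\le\delta^2\|(z_i)_T\|^2/s\le L^2\delta^2$. So it nearly confirms $b+\xi$ with probability at least $3/4$. By Markov's inequality, with probability at least $1/2$, at least half of these rows do so. Hence $Z\ge\vol(\mathbb B_\delta)/2$.

Now fix $b'\in W^\delta$ and a mask with $\|b'_{O_i^c}\|\le(L+1)\delta$. Then $y_i-\ip{z_i}{b'}=\ip{x_i}{\beta_0-b'_{O_i}}+\varepsilon_i$, and for small $c_0$,
\[
\|\beta_0-b'_{O_i}\|\ge\rho/2-(L+2)\delta\ge\rho/4 .
\]
By {\bf A4}, each row nearly confirms $b'$ with probability at most $24\kappa L\,\alpha^{s-l}\delta/\rho$. By Chernoff's bound, at least $m_l/6$ rows do so with probability at most $(C\delta/\rho)^{m_l/6}$. This is at most $(\delta/\rho)^{m_l/12}$ for small $c_0$. Thus $\E Z\le\vol(W^\delta)(\delta/\rho)^{m_l/12}$, and Markov's inequality finishes the proof. \qed

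\subsection{Proof of Lemma~\ref{lem:kl}}\label{app:kl}

We use two elementary facts. First, let $K$ be binomial with parameters $(a',q)$. Then $\E(K+1)^{-1}\le(q(a'+1))^{-1}$ and $\E[(K+1)(K+2)]^{-1}\le(q(a'+1))^{-2}$. Hence, for $x\ge0$, $y>0$ and $j\in\{1,2\}$,
\begin{equation}\label{eq:binom}
\E\big[\one\{K\ge1\}(x+yK)^{-j}\big]\lesssim\E\big(x+y(K+1)\big)^{-j}\lesssim\big(x+yq(a'+1)\big)^{-j}.
\end{equation}
Second, if $v\ge qr^2$, then
\begin{equation}\label{eq:log}
\log(1+C\alpha r^2/v)\lesssim\alpha\Lambda(v),
\end{equation}
because either $\alpha\ge1/2$ or $r^2/v\le2$. We also use $r^2/(v+r^2)\le\Lambda(v)$.

Drop the index $i$, and let $K=|A\setminus O|$. Let $V$ and $\bar V$ be the variances of $P_i$ and $Q_i$. Write $V+\|u_O\|^2=\bar V+\Delta_1+\Delta_2$, where
\[
\Delta_1=2\mu\sum_{j\in A\setminus O}u_j,\qquad\Delta_2=\|u\|^2-64r^2,\qquad|\Delta_2|\le17r\eta .
\]
Averaging the Gaussian divergence over $z$ gives
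\[
2\,\E_z\KL(P_i\|Q_i)=\log\Big(1+\frac{\|u_O\|^2}{V}\Big)+\phi\Big(\frac{\Delta_1+\Delta_2}{\bar V}\Big),\qquad\phi(x)=x-\log(1+x).
\]
For $j\in A$ we have $\beta_{0,j}^2\ge\mu^2/4\ge(\mu^2+u_j^2)/5$. Hence $V+\|u_O\|^2\ge\sigma^2+(\mu^2K+\|u\|^2)/5\ge\bar V/7$. The term involving $\phi$ is therefore $\lesssim(\Delta_1^2+\Delta_2^2)/\bar V^2$.

\paragraph{Type 1.}
Here $K\ge1$ and $V\ge\sigma^2+\mu^2K/4$. Expand $\|u_O\|^2=\sum_ju_j^2\one\{j\in O\}$, condition on $j\in O$, and apply \eqref{eq:binom} with $a'\in\{a-1,a\}$. This gives
\[
\E\big[\one\{K\ge1\}\|u_O\|^2/V\big]\lesssim\alpha r^2/v_* .
\]
By Jensen's inequality and \eqref{eq:log}, the logarithmic term contributes $\lesssim\alpha\Lambda(v_*)$.

Put $W=v_*+r^2$. For both priors $\eta^2\le2\alpha W$, so \eqref{eq:binom} gives $\E[\one\{K\ge1\}\Delta_2^2/\bar V^2]\lesssim\alpha r^2/W$.

Only the pairs $\{2l-1,2l\}$ with exactly one missing entry contribute to $\Delta_1$. The coefficients $\ip{u}{f_l}$ are independent, symmetric and of modulus at most $9r/\sqrt{\bar a}$. A given pair has exactly one missing entry with probability $2\alpha q$. In that case $K=1+K'$, where $K'$ is binomial with parameters $(a-2,q)$. By \eqref{eq:binom},
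\[
\E[\Delta_1^2/\bar V^2]\lesssim\alpha q\mu^2r^2/W^2\le\alpha r^2/W .
\]
Since $r^2/W\le\Lambda(v_*)$, we conclude that $D_1\lesssim\alpha\Lambda(v_*)$.

\paragraph{Type 2.}
Condition on $A\subseteq O$, which has probability $\alpha^{s-k}$. Then $\Delta_1=0$ and $\Delta_2^2/\bar V^2\lesssim\alpha r^2/(\sigma^2+r^2)$. Let $K_1=|\supp\theta\setminus O|$, so that $V=\sigma^2+64r^2K_1/k$ and $\|u_O\|^2\le\alpha r^2+\|\theta_O\|^2$. As for type 1, \eqref{eq:binom} gives
\[
\E\big[\one\{K_1\ge1\}\|u_O\|^2/V\ \big|\ A\subseteq O\big]\lesssim\alpha r^2/(\sigma^2+qr^2).
\]
Jensen's inequality and \eqref{eq:log} now give the claim for $k\ge2$. For $k=1$, a row of type 2 has $V=\sigma^2+64r^2$ and $\|u_O\|^2\le\alpha r^2$. Hence $D_2\lesssim\alpha^sr^2/(\sigma^2+r^2)\lesssim\alpha^s\min\{1,\Lambda(v_1)\}$.

\paragraph{Type 3.}
This type has probability $\alpha^s$. Here $V=\sigma^2$, $\Delta_1=0$ and $\Delta_2^2/\bar V^2\lesssim r^2/(\sigma^2+r^2)$. Both terms are therefore $\lesssim\Lambda(\sigma^2)$. \qed

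\end{document}
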